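# Decoupling inequalities and an integral test for percolation of Gaussian level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which rates of decay of correlations force the level sets of a Gaussian field on $\mathbb Z^d$ or $\mathbb R^d$, $d\ge3$, to have a non-trivial percolation phase transition. Suppose that covariances are bounded in absolute value by a non-increasing function $\kappa$ of the distance. If
$$\int^\infty\sqrt{\frac{\kappa(r)}{\log r}}\,\frac{dr}{r}<\infty,$$
then the transition is non-trivial. If the integral diverges, then there is a smooth stationary field, with non-negative covariance bounded by $\kappa$, all of whose level sets percolate. For $\kappa(r)=(\log r)^{-\gamma}$ the borderline is $\gamma=1$.

The main tool is a decoupling inequality with a Gaussian error term which holds for arbitrary Gaussian vectors. It also gives stretched exponential decay of connectivity at high levels whenever correlations decay polynomially.

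*MSC: 60K35, 60G15, 60G60. Keywords: Gaussian field; percolation; decoupling inequality; long-range correlations.*

## 1. Introduction

Let $T$ be $\mathbb Z^d$ or $\mathbb R^d$, $d\ge2$, with the supremum norm $|\cdot|$, and let $f$ be a centered Gaussian field on $T$. If $T=\mathbb R^d$, we assume that $f$ is continuous and that $\sup_x\mathbb E\max_{|y-x|\le1}f(y)<\infty$, as is the case for every continuous stationary field. A subset of $T$ *percolates* if it has an unbounded connected component. The critical level is
$$h_*=\sup\{h:\ \{f\ge h\}\text{ percolates with positive probability}\},$$
and the phase transition is *non-trivial* if $h_*\in\mathbb R$. For a non-increasing function $\kappa:[0,\infty)\to[0,1]$, we call $f$ *$\kappa$-correlated* if
$$|\mathrm{Cov}(f(x),f(y))|\le\kappa(|x-y|),\qquad x,y\in T .$$

The question of non-triviality goes back to Molchanov and Stepanov [MoS], whose criterion covers summable covariances. The Gaussian free field lies outside this class and was treated in [BLM] for $d=3$ and in [RS] for all $d\ge3$. The proof in [RS] follows Sznitman [Sz] in compensating for correlations by a small change of the parameter, called *sprinkling*. The resulting *decoupling inequalities* have Gaussian error terms when the field splits into a local part and a small remainder, for instance through a Markov property [PR] or a white noise representation [MS].

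Muirhead [Mu] found a decoupling inequality that requires no such structure. Its error is $C\rho/\varepsilon^2$, where $\varepsilon$ is the sprinkling and $\rho$ is the largest covariance between the two regions. He deduced non-triviality for $\kappa(r)=(\log r)^{-\gamma}$ with $\gamma$ large enough (the argument needs at least $\gamma>2$). To our knowledge this is the best general result, and it has remained open whether the error can be made Gaussian. We also know of no earlier stationary Gaussian field with correlations tending to zero and $h_*=\infty$.

Our goal is to find all $\kappa$ for which every $\kappa$-correlated field has a non-trivial phase transition. For $d\ge3$ these are exactly the functions for which
$$I(\kappa)=\int_e^\infty\sqrt{\frac{\kappa(r)}{\log r}}\;\frac{dr}{r}\tag{1.1}$$
is finite.

We start from the work of Alves and Sapozhnikov [AS] on the random walk loop soup. They showed that the renormalization of [Sz, DRS] survives under weak decoupling, provided the ratios of consecutive scales grow fast enough and the total sprinkling is finite [AS, Section 6]. They also showed how to estimate a whole spread-out family of bad boxes in one step [AS, Section 5.1]. We use both ideas. At each scale we spend the least sprinkling that beats the number of choices of boxes, and (1.1) is the total amount spent.

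Our first result supplies the decoupling. Distances to sets are taken in the supremum norm.

**Theorem 1.1** (Decoupling inequalities). *Let $X=(X_1,\dots,X_n)$ and $X'=(X_1',\dots,X_n')$ be centered Gaussian vectors, with blocks $X_i,X_i'\in\mathbb R^{m_i}$ that have the same law for each $i$. For $i\ne j$, let $c_{ij}$ be the largest absolute value of an entry of $\mathrm{Cov}(X_i,X_j)-\mathrm{Cov}(X_i',X_j')$. Let $\rho>0$ satisfy $\sum_{j\ne i}c_{ij}\le\rho$ for all $i$. Then for all non-empty Borel sets $A_i\subseteq\mathbb R^{m_i}$,*
$$\mathbb P[X_i\in A_i\text{ for all }i]\le\mathbb E\exp\Big(-\frac1{2\rho}\sum_{i=1}^n\mathrm{dist}(X_i',A_i)^2\Big).\tag{1.2}$$
*In particular, if all covariances between coordinates of $X_1$ and of $X_2$ lie in $[-\rho,\rho]$, then for increasing sets $A_1,A_2$ and $\varepsilon>0$,*
$$\mathbb P[X_1\in A_1,\,X_2\in A_2]\le\mathbb P[X_1+\varepsilon\in A_1]\,\mathbb P[X_2+\varepsilon\in A_2]+e^{-\varepsilon^2/2\rho},\tag{1.3}$$
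$$\mathbb P[X_1\in A_1]\,\mathbb P[X_2\in A_2]\le\mathbb P[X_1+\varepsilon\in A_1,\,X_2+\varepsilon\in A_2]+e^{-\varepsilon^2/2\rho}.\tag{1.4}$$

The order of the error cannot be improved. If $X_1=X_2$ is a real variable of variance $\rho$ and $A_1=A_2=[4\varepsilon,\infty)$, then (1.3) requires an error $\exp(-(8+o(1))\varepsilon^2/\rho)$ as $\varepsilon^2/\rho\to\infty$.

Our second result is the positive half of the integral test. It assumes neither stationarity nor positive correlations.

**Theorem 1.2** (Existence of a phase transition). *Let $d\ge2$ and $I(\kappa)<\infty$, and let $f$ be $\kappa$-correlated. There is $h_{**}<\infty$, defined in (4.1), such that the following hold for every $h>h_{**}$.*

1. *Almost surely, $\{f\ge h\}$ does not percolate and $\{f\ge-h\}$ percolates. In particular $|h_*|\le h_{**}$.*
2. *The probability that $\{f\ge h\}$ connects $x$ to distance $R$ decays faster than any power of $R$, uniformly in $x$.*
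3. *If $\kappa(r)=O(r^{-\beta})$ with $\beta\in(0,1)$, this probability is at most $Ce^{-cR^\beta}$.*

The exponent $\beta$ is the one found in [MS] for a class of positively correlated fields with a white noise representation. Part 3 also applies to monochromatic random waves, whose covariance oscillates and is $O(r^{-(d-1)/2})$.

Our third result shows that the hypothesis of Theorem 1.2 cannot be weakened.

**Theorem 1.3** (Absence of a phase transition). *Let $d\ge3$ and $I(\kappa)=\infty$. There is a smooth stationary centered Gaussian field $f$ on $\mathbb R^d$ whose covariance tends to zero and satisfies*
$$0\le\mathrm{Cov}(f(0),f(x))\le\kappa(|x|),$$
*such that almost surely, for every $h\in\mathbb R$, the set $\{f\ge h\}$ percolates in $\mathbb R^d$ and $\{f\ge h\}\cap\mathbb Z^d$ percolates in $\mathbb Z^d$.*

**Remark 1.4.**

1. By (1.3), the level sets of every Gaussian field on $\mathbb Z^d$ with polynomially decaying covariance satisfy condition **D** of [AS, Section 6]. Thus the results collected there on chemical distances, heat kernels and the invariance principle apply whenever the remaining assumptions of that framework hold.
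2. Our example is not isotropic, and we do not determine the optimal condition for $d=2$. The plane behaves differently: smooth isotropic planar fields have $h_*=0$ under a much weaker decay assumption [MRV].

*Overview of the paper.* Section 2 lists the standard facts that we use. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5. Section 5 does not depend on Sections 3 and 4.

## 2. Notation and preliminaries

We write $B(x,r)$ for the closed ball in the norm $|\cdot|$, in the lattice or in Euclidean space according to context. A *path* in $\mathbb Z^d$ is a nearest neighbor path. In a *$*$-path*, consecutive sites are at $|\cdot|$-distance $1$. Components and $*$-components are defined accordingly.

A set $A\subseteq\mathbb R^m$ is increasing if $x\in A$ and $y\ge x$ coordinatewise imply $y\in A$. The vector $x+\varepsilon$ is obtained by adding $\varepsilon$ to every coordinate of $x$. Constants $c,C$ may depend on all fixed parameters and may change from line to line.

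We use four classical facts.

**(F1)** *Borell–TIS inequality* [AT, Chapter 2]. If $\xi$ is a continuous centered Gaussian field on a compact set, with variance at most $\sigma^2$, then $m=\mathbb E\max\xi<\infty$ and $\mathbb P[\max\xi>m+s]\le e^{-s^2/2\sigma^2}$ for $s>0$.

**(F2)** *Gaussian interpolation* [AT, Chapter 2]. Let $X,X'$ be independent centered Gaussian vectors with covariance matrices $K,K'$, and let $Z_s=\sqrt s\,X+\sqrt{1-s}\,X'$. If $F$ is smooth, with bounded derivatives of order at most two, then for $s\in(0,1)$,
$$\frac d{ds}\mathbb EF(Z_s)=\frac12\sum_{u,v}(K-K')_{uv}\,\mathbb E\,\partial_u\partial_vF(Z_s).$$

**(F3)** *Connectivity of boundaries* [Ke, Lemma 2.23], [Ti]. Let $S\subset\mathbb Z^d$ be finite and $*$-connected. The sites that are $*$-adjacent to $S$ and joined to infinity by a path avoiding $S$ form a nearest neighbor connected set.

**(F4)** *Planar duality.* Call each site of $\mathbb Z^2$ good or bad. If no infinite self-avoiding path of good sites starts in $B(0,r)$, where $r\ge1$, then for some $j\ge r$ a $*$-path of bad sites joins $(j,0)$ to distance $j$ from that point. (It is part of a $*$-circuit surrounding $B(0,r-1)$.)

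## 3. Proof of Theorem 1.1

We interpolate between $X'$ and $X$, as Muirhead does in [Mu]. The new point is to let the test function move with the interpolation parameter. It is the exponential of a solution of a Hamilton–Jacobi equation, chosen so that its own variation absorbs the mixed derivatives. The same equation is used in the theory of concentration of measure, see [BGL].

Take $X$ and $X'$ independent. Let $\varphi_i$ be the convolution of $\mathrm{dist}(\cdot,A_i)$ with a smooth compactly supported probability density. Then $\varphi_i\ge0$, its second derivatives are bounded, and it is $1$-Lipschitz for the supremum norm. Hence
$$\sum_u|\partial_u\varphi_i|\le1.\tag{3.1}$$
Fix $\theta>0$ and set, for $s\in[0,1]$ and $z=(z_1,\dots,z_n)$,
$$\lambda(s)=\frac1{\theta+\rho(1-s)},\qquad F_s(z)=\exp\Big(-\frac{\lambda(s)}2\sum_i\varphi_i(z_i)^2\Big).$$
The function $F_s$ and its derivatives of order at most two are bounded. Since $\lambda'=\rho\lambda^2$,
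$$\partial_sF_s=-\frac{\rho\lambda^2}2F_s\sum_i\varphi_i^2.\tag{3.2}$$

The matrix $K-K'$ vanishes on the diagonal blocks. If $u$ belongs to block $i$ and $v$ to block $j\neq i$, then
$$\partial_u\partial_vF_s=\lambda^2\varphi_i\varphi_j\,\partial_u\varphi_i\,\partial_v\varphi_j\,F_s.$$
By (3.1) and $2\varphi_i\varphi_j\le\varphi_i^2+\varphi_j^2$,
$$\frac12\sum_{u,v}(K-K')_{uv}\,\partial_u\partial_vF_s\le\frac{\lambda^2}2F_s\sum_{i\ne j}c_{ij}\varphi_i\varphi_j\le\frac{\rho\lambda^2}2F_s\sum_i\varphi_i^2 .$$
Together with (3.2) and (F2), this shows that $s\mapsto\mathbb EF_s(Z_s)$ is non-increasing. Thus $\mathbb EF_1(X)\le\mathbb EF_0(X')$.

Let the support of the density shrink to the origin, so that $\varphi_i\to\mathrm{dist}(\cdot,A_i)$ uniformly. The limit of $F_1$ equals $1$ on $A_1\times\dots\times A_n$, so we obtain (1.2) with $\rho+\theta$ in place of $\rho$. Letting $\theta\to0$ proves (1.2).

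If $A$ is increasing and $\mathrm{dist}(x,A)<\varepsilon$, then $x+\varepsilon\in A$. Therefore
$$\exp\Big(-\frac1{2\rho}\sum_{i=1}^2\mathrm{dist}(x_i,A_i)^2\Big)\le\mathbf 1\{x_1+\varepsilon\in A_1,\ x_2+\varepsilon\in A_2\}+e^{-\varepsilon^2/2\rho}.$$
Taking $X'$ with independent blocks gives (1.3). Exchanging the roles of $X$ and $X'$ gives (1.4). $\qquad\square$

## 4. Proof of Theorem 1.2

We first restate Theorem 1.1 for crossings of annuli. Applied to two annuli at a time, it yields decay faster than any power (Proposition 4.2). Applied to many annuli at once, it then yields part 3.

Replacing $\kappa(r)$ by $\max(\kappa(r),e^{-r})$, we may assume $\kappa>0$. For $z\in\mathbb Z^d$, put $Y_z=f(z)$ if $T=\mathbb Z^d$, and $Y_z=\max_{B(z,1/2)}f$ if $T=\mathbb R^d$. By (F1), $\sup_z\mathbb P[Y_z>h]\to0$ as $h\to\infty$.

For $x\in\mathbb Z^d$ and an integer $L\ge1$, let $A(x,L,h)$ be the event that a $*$-path in $\{Y>h\}\cap B(x,2L)$ joins $B(x,L)$ to a site at distance $2L$ from $x$. Define
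$$p(L,h)=\sup_x\mathbb P[A(x,L,h)],\qquad h_{**}=\inf\Big\{h:\liminf_{L\to\infty}p(L,h)=0\Big\}.\tag{4.1}$$

**Lemma 4.1.** *Let $x_1,\dots,x_n\in\mathbb Z^d$ be at mutual distances at least $6L$. Let $\rho>0$ satisfy $\sum_{j\ne i}\kappa(|x_i-x_j|-6L)\le\rho$ for all $i$. Then for $h\in\mathbb R$ and $\varepsilon>0$,*
$$\mathbb P\Big[\bigcap_{i=1}^nA(x_i,L,h+\varepsilon)\Big]\le\big(p(L,h)+e^{-\varepsilon^2/2\rho}\big)^n .$$

*Proof.* Let $T=\mathbb Z^d$. Let $X_i$ be the restriction of $f$ to $B(x_i,2L)$, and let $X'$ have independent blocks. Let $A_i$ be the set of vectors for which $A(x_i,L,h+\varepsilon)$ occurs. Any vector at distance less than $\varepsilon$ from $A_i$ has a crossing at level $h$. Hence
$$\mathbb E\,e^{-\mathrm{dist}(X_i',A_i)^2/2\rho}\le p(L,h)+e^{-\varepsilon^2/2\rho},$$
and the claim follows from (1.2).

If $T=\mathbb R^d$, replace each $Y_z$ by the maximum over a finite subset of $B(z,1/2)$. The $i$th block then involves only points of $B(x_i,3L)$, and the same argument applies. As the finite subsets increase to a dense set, the crossing events increase to the original ones, because the inequality $Y>h$ is strict. $\quad\square$

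**Proposition 4.2.** *If $I(\kappa)<\infty$, then $h_{**}<\infty$. Moreover, $p(L,h)=O(L^{-b})$ for all $h>h_{**}$ and $b>0$.*

We prove the proposition in Section 4.1, and first deduce the theorem from it.

*Proof of Theorem 1.2.* Fix $h>h'>h_{**}$. A connection in $\{f\ge h\}$ from $x$ to distance $R$ produces a $*$-path in $\{Y>h'\}$ from a site $z$ nearest to $x$ to distance at least $R-1$ from $z$. So Proposition 4.2 gives part 2 and the absence of percolation of $\{f\ge h\}$.

Call a site of $\mathbb Z^2\times\{0\}^{d-2}$ bad if $Y_z$, computed for $-f$, exceeds $h$. The fields $f$ and $-f$ have the same law. By (F4), the probability that there is no infinite self-avoiding path of good sites is at most $\sum_{j\ge r}p(\lfloor j/2\rfloor,h)$, for every $r\geq 2$. This tends to $0$ as $r\to\infty$. An infinite path of good sites gives an unbounded component of $\{f\ge-h\}$, which completes part 1.

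For part 3, choose $\varepsilon>0$ with $h'-\varepsilon>h_{**}$. For a small $\theta>0$ and a large integer $R$, set
$$n=\Big\lfloor\frac{\theta R^\beta}{\log R}\Big\rfloor,\qquad L=\Big\lfloor\frac R{10(n+1)}\Big\rfloor .$$
A $*$-path in $\{Y>h'\}$ from $z$ to distance $R$ visits sites $x_1,\dots,x_n$ with $|x_i-z|=10Li$, and each event $A(x_i,L,h')$ occurs. There are at most $(3R)^{dn}$ choices of these sites.

Since $|x_i-x_j|-6L\ge4L|i-j|$, Lemma 4.1 applies with
$$\rho=C\sum_{j=1}^n(Lj)^{-\beta}\le CnR^{-\beta}\le\frac{C\theta}{\log R},$$
where $C$ does not depend on $\theta$. Fix $\theta$ so small that $e^{-\varepsilon^2/2\rho}\le R^{-d-2}$. For large $R$ we have $L\ge R^{1-\beta}$, and Proposition 4.2 gives $p(L,h'-\varepsilon)\le R^{-d-2}$. The probability that such a $*$-path exists is thus at most
$$\big(2(3R)^dR^{-d-2}\big)^n\le R^{-n}\le e^{-cR^\beta}.\qquad\square$$

### 4.1. Proof of Proposition 4.2

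Let $l\ge16$ be an integer and suppose that $A(x,lL,h+\varepsilon)$ occurs. The endpoints of a crossing are at distance at least $lL$ from each other. Choose $y_1,y_2\in(x+L\mathbb Z^d)\cap B(x,2lL)$ within distance $L$ of these endpoints. Then both events $A(y_i,L,h+\varepsilon)$ occur, and $|y_1-y_2|-6L\ge lL/2$. There are at most $(5l)^{2d}$ such pairs, so Lemma 4.1 gives
$$p(lL,h+\varepsilon)\le(5l)^{2d}\Big(p(L,h)+\exp\Big(-\frac{\varepsilon^2}{2\kappa(lL/2)}\Big)\Big)^2.\tag{4.2}$$

Fix $b\ge6d$ and an integer $L_0\ge2$. Define
$$l_0=100,\qquad l_{k+1}=\lfloor l_k^{3/2}\rfloor,\qquad L_{k+1}=l_kL_k,\qquad\varepsilon_k=\sqrt{2b\,\kappa(L_{k+1}/2)\log l_k}.$$
Since $l_{k+1}\ge l_k^{4/3}$, we have $L_{k+1}\le L_0l_k^4$, and for $k\ge1$,
$$\int_{l_{k-1}}^{l_k}\sqrt{\frac{\kappa(r)}{\log r}}\,\frac{dr}r\ge2\sqrt{\kappa(l_k)}\Big(\sqrt{\log l_k}-\sqrt{\log l_{k-1}}\Big)\ge\frac14\sqrt{\kappa(l_k)\log l_k}.$$
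As $L_{k+1}/2\ge L_0l_k/2\ge l_k$, the total sprinkling $E(L_0)=\sum_k\varepsilon_k$ is finite. Also, $I(\kappa)<\infty$ forces $\kappa(r)\to0$. By dominated convergence, $E(L_0)\to0$ as $L_0\to\infty$.

We claim that
$$p(L_0,h_0)\le100^{-b}\quad\Longrightarrow\quad p\big(L_k,h_0+E(L_0)\big)\le l_k^{-b}\quad\text{for all }k\ge0.\tag{4.3}$$
Put $h_{k+1}=h_k+\varepsilon_k$ and assume that $p(L_k,h_k)\le l_k^{-b}$. By (4.2) and $4\cdot25^d\le l_k^d$,
$$p(L_{k+1},h_{k+1})\le4(5l_k)^{2d}l_k^{-2b}\le l_k^{3d-2b}\le l_k^{-3b/2}\le l_{k+1}^{-b}.$$
The claim follows by induction, since $p$ is non-increasing in $h$.

With $L_0=2$, the hypothesis of (4.3) holds for large $h_0$ by a union bound. Hence $h_{**}<\infty$.

Now let $h>h_0>h_{**}$. Choose $L_0$ such that $p(L_0,h_0)\le100^{-b}$ and $E(L_0)\le h-h_0$. If $2L_k\le L<2L_{k+1}$, then $A(x,L,h)$ implies $A(z,L_k,h)$ for some $z\in B(x,L)$. Therefore
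$$p(L,h)\le(2L+1)^dl_k^{-b}\le(2L+1)^d\Big(\frac L{2L_0}\Big)^{-b/4}.$$
Since $b$ can be arbitrarily large, the proof is complete. $\qquad\square$

## 5. Proof of Theorem 1.3

The field will be a sum $\sum_k\sigma_kg_k(x/M^k)$ of rescaled independent copies of a finite-range field $g$. Its covariance is governed by the tails of $\sum\sigma_k^2$. We choose $g$ so that $\{g\ge1\}$ contains a network of tubes, and $M$ so large that the network of one scale percolates inside the tubes of the next. A path that follows the tubes at scales $1,\dots,m$ gains $\sigma_1+\dots+\sigma_m$. Divergence of $I(\kappa)$ allows us to make this sum unbounded.

Refining paths from scale to scale is familiar from fractal percolation [CCD], and Ding, Gwynne and Zhuang [DGZ] used it to find paths of thick points of log-correlated fields in high dimensions. That smooth fields in $d\ge3$ can percolate at positive levels is known from [DRRV]. Here we use an explicit example, which keeps the proof self-contained.

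All paths will lie in $\mathbb R^3\times\{0\}^{d-3}$, which we identify with $\mathbb R^3$. In this section, balls are subsets of $\mathbb R^3$ or $\mathbb Z^3$.

**Proposition 5.1.** *For every $\eta>0$ there are a constant $\Lambda\ge5$, a smooth stationary centered Gaussian field $G=(G_1,G_2,G_3)$ on $\mathbb R^d$, and a notion of regular site of $\mathbb Z^3$, such that $g=G_1+G_2+G_3$ has the following properties.*

*(a) The restrictions of $G$ to sets at mutual distances at least $1$ are independent. The covariance of $g$ takes values in $[0,3]$.*

*(b) The event that $v$ is regular is determined by $G$ on $B(v,2)$ and has probability at least $1-\eta$. On this event, $g$ is $\Lambda$-Lipschitz on $B(v,2)$.*

*(c) If $v_0,v_1,\dots$ is an infinite self-avoiding path of regular sites, then $g\ge2$ on a polygonal curve that starts in $B(v_0,4/5)$, stays in $\bigcup_iB(v_i,4/5)$ and tends to infinity.*

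**Lemma 5.2.** *Let $O\subseteq\mathbb Z^3$ be such that all $*$-components of $O^c$ are finite. Let $\gamma$ be a path that tends to infinity and starts at a site $w$ of an infinite component of $O$. Then there is an infinite self-avoiding path in $O$ from $w$, each site of which lies on $\gamma$ or is $*$-adjacent to a $*$-component of $O^c$ that meets $\gamma$.*

These statements are proved in Sections 5.1 and 5.2. We now prove the theorem using them.

**Parameters.** Define $\eta$ by $26\,(2\eta)^{1/13^3}=\frac12$, and take $G$, $g$ and $\Lambda$ from Proposition 5.1. Fix an integer $M$ so large that $D=\lceil\sqrt M\rceil$ satisfies
$$\Lambda(D+4)\le M,\qquad(2M+1)^32^{-D}\le\eta.\tag{5.1}$$
Let $G^{(k)}$, $k\ge1$, be independent copies of $G$, and let $g_k$ be the corresponding copies of $g$.

**The field.** We may assume that $\kappa(r)\to0$. Otherwise replace $\kappa$ by $\min(\kappa(r),1/\log(e+r))$, for which (1.1) still diverges. For $j\ge0$ put
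$$\kappa_j=\kappa\big(M^{2^{j+1}}\big),\qquad a_j=\kappa_j-\kappa_{j+1},\qquad\sigma_k^2=\frac{a_j}{3\cdot2^j}\quad\text{for }2^j\le k<2^{j+1}.$$
Then $\sum_k\sigma_k^2<\infty$ and $\sigma_k\le k^{-1/2}$. Define
$$f(x)=\sum_{k\ge1}\sigma_kg_k(x/M^k),\qquad f_{>m}(x)=\sum_{k>m}\sigma_kg_k(x/M^k).$$
The series converges almost surely at $x=0$. The differentiated series converge locally uniformly, because of the factors $M^{-k}$ and (F1). So $f$ is a smooth stationary centered Gaussian field.

Given $x$, let $J\ge0$ be minimal with $M^{2^{J+1}}>|x|$. The terms with $k<2^J$ do not contribute to the covariance at $x$, by Proposition 5.1(a). Hence
$$0\le\mathrm{Cov}(f(0),f(x))\le\sum_{j\ge J}a_j=\kappa_J\le\kappa(|x|).$$

Splitting (1.1) at the points $M^{2^{j+1}}$ shows that $\sum_j\sqrt{2^j\kappa_j}=\infty$. Since $\sqrt{\kappa_J}\le\sum_{j\ge J}\sqrt{a_j}$, we have $\sum_J\sqrt{2^J\kappa_J}\le4\sum_j\sqrt{2^ja_j}$. Consequently
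$$\sum_k\sigma_k=\frac1{\sqrt3}\sum_j\sqrt{2^ja_j}=\infty.\tag{5.2}$$

Next we check that large scales contribute little near the origin. Almost surely,
$$\lim_{m\to\infty}\ \sup\big\{|f_{>m}(x)|:\ x\in B(0,4mM^{m+1})\big\}=0.\tag{5.3}$$
By (F1) and the Borel–Cantelli lemma, for all large $k$ the field $g_k$ and its first derivatives are bounded in absolute value by $\log k$ on $B(0,4k)$. For $x$ as in (5.3) and $k>m$, we have $|x/M^k|\le4mM^{m+1-k}\le4k$. Thus, for large $m$,
$$|f_{>m}(x)-f_{>m}(0)|\le C\sum_{k>m}\frac{\log k}{\sqrt k}\min\big(1,mM^{m+1-k}\big)\le C\,\frac{(\log m)^2}{\sqrt m}.$$
Since $f_{>m}(0)\to0$, this proves (5.3).

**Good sites.** We define sets $O_k\subseteq\mathbb Z^3$ recursively, starting from $O_0=\mathbb Z^3$. For $k\ge1$, a site $v$ belongs to $O_k$ if

- $v$ is regular for $G^{(k)}$, and
- no self-avoiding $*$-path of $D$ sites in $O_{k-1}^c$ starts in $B(Mv,M)$.

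We associate with a site $v$ at scale $k$ the cube $Q_k(v)=B(M^kv,3M^k)\subset\mathbb R^3$. By (5.1),
$$|u-Mv|\le M+D\quad\Longrightarrow\quad Q_{k-1}(u)\subseteq Q_k(v).\tag{5.4}$$
By induction, the event $\{v\in O_k\}$ is therefore determined by the fields $G^{(j)}(\cdot/M^j)$, $j\le k$, on $Q_k(v)$. For sites at mutual distances at least $7$, these events are independent.

Suppose that $\mathbb P[v\notin O_k]\le2\eta$ for all $v$. Any $m$ distinct sites include at least $m/13^3$ sites at mutual distances at least $7$. So for all $u$ and $m$,
$$\mathbb P\big[\text{a self-avoiding $*$-path of $m$ sites in $O_k^c$ starts at }u\big]\le26^m(2\eta)^{m/13^3}=2^{-m}.\tag{5.5}$$
By (5.1) it follows that $\mathbb P[v\notin O_{k+1}]\le\eta+(2M+1)^32^{-D}\le2\eta$. Thus (5.5) holds for every $k$.

By (5.5) and (F4), almost surely every $O_k$ has an infinite component and all $*$-components of $O_k^c$ are finite. We introduce the following random quantities.

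- The site $w_k$ has least norm among the sites in infinite components of $O_k$. In particular $w_0=0$.
- The radius $s_k$ is $\max(|w_k|,\,M|w_{k+1}|+M)$.
- The radius $r_k\ge s_k$ is the least integer such that $B(0,r_k)$ contains every $*$-component of $O_k^c$ that meets $B(0,s_k)$, together with its $*$-neighbors.

All of them are finite. By (5.5), (F4) and the Borel–Cantelli lemma, for all large $k$ we have $|w_k|\le k$, and no self-avoiding $*$-path of $k$ sites in $O_k^c$ starts in $B(0,M(k+2))$. Hence $r_k\le M(k+2)+k$, and so
$$r_k+3\le4Mk\qquad\text{for all large }k.\tag{5.6}$$
From now on we fix a realization for which all these almost sure statements hold.

**Refinement.** Fix $n$. We construct infinite self-avoiding paths $\pi_k\subseteq O_k$ starting at $w_k$, for $k=n,n-1,\dots,0$. The path $\pi_n$ is arbitrary.

Suppose that $\pi_k$ is given, with $k\ge1$. Let $\Gamma$ be the curve that Proposition 5.1(c) associates with $\pi_k$ and $g_k$. Let $\gamma$ be a path in $\mathbb Z^3$ that follows $M\Gamma$ within distance $1$ and tends to infinity. It starts in $B(Mw_k,M)$.

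For each site $u$ of $\gamma$ there is $v\in\pi_k$ such that
$$|u-Mv|\le M\qquad\text{and}\qquad g_k(y/M)\ge1\quad\text{for all real }y\in B(u,D+3).\tag{5.7}$$
Indeed, such a point $y/M$ is within $(D+4)/M\le1/\Lambda\le1/5$ of a point of $\Gamma\cap B(v,4/5)$, and $g_k$ is $\Lambda$-Lipschitz on $B(v,2)$. Moreover, if $u\notin O_{k-1}$, then the $*$-component of $u$ in $O_{k-1}^c$ and its $*$-neighbors lie in $B(u,D)$, because $v\in O_k$.

Join $w_{k-1}$ to the starting point of $\gamma$ by a path in $B(0,s_{k-1})$. Apply Lemma 5.2 to the concatenation, with $O=O_{k-1}$, and call the resulting path $\pi_{k-1}$. Each site $u'$ of $\pi_{k-1}$ is of one of two kinds.

- It is within distance $D$ of $\gamma$. By (5.4) and (5.7), it then has a *parent* $v\in\pi_k$ such that $Q_{k-1}(u')\subseteq Q_k(v)$ and $g_k(\cdot/M^k)\ge1$ on $Q_{k-1}(u')$.
- Otherwise it lies in $B(0,r_{k-1})$, and we give it no parent.

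**Conclusion.** Starting from a site $x$ of $\pi_0$, pass to parents for as long as possible, and let $m\le n$ be the last scale reached. The cubes along this chain are nested, so
$$f\ge\sigma_1+\dots+\sigma_m+f_{>m}\qquad\text{on }Q_0(x)=B(x,3).\tag{5.8}$$
If $m<n$, we also have $Q_0(x)\subseteq B(0,(r_m+3)M^m)$.

Fix $h\in\mathbb R$. By (5.2), (5.3) and (5.6), there is $m_0\geq 1$ such that for all $m\ge m_0$ we have $r_m+3\le4Mm$ and
$$\sigma_1+\dots+\sigma_m+f_{>m}\ge h\qquad\text{on }B(0,4mM^{m+1}).$$
Put $R_0=\max_{m<m_0}(r_m+3)M^m$, which does not depend on $n$.

Let $n>m_0$, and let $x\in\pi_0$ satisfy $R_0<|x|\le M^n$. Its last scale $m$ is at least $m_0$. Whether $m<n$ or $m=n$, the cube $Q_0(x)$ lies in $B(0,4mM^{m+1})$. By (5.8), $x$ belongs to
$$W_h=\{x\in\mathbb Z^3:\ f\ge h\text{ on }B(x,3)\}.$$
The path $\pi_0$ starts at $0$ and is unbounded. So for every large $n$, the set $W_h$ contains a path from $\{|x|=R_0+1\}$ to $\{|x|=M^n\}$. One starting point must occur for infinitely many $n$, and its component in $W_h$ is infinite.

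Hence $\{f\ge h\}$ percolates both on the lattice and in the continuum. This proves Theorem 1.3, subject to Proposition 5.1 and Lemma 5.2. $\qquad\square$

### 5.1. Proof of Proposition 5.1

The field $G_i$ will oscillate rapidly in direction $i$ and slowly in the other directions. Its large values then form thin sheets. On a line where two such sheets meet, two large values outweigh the smallest value of the third field. This is where we use $d\ge3$.

Let $q\ge0$ be smooth, supported in $[-\frac12,\frac12]^d$, with $\int q^2=1$. Let $H_1,H_2,H_3$ be independent convolutions of $q$ with white noise on $\mathbb R^d$. These are smooth stationary fields of unit variance, whose covariance is non-negative and vanishes for $|x|\ge1$.

Let $N$ be the tenth power of a large integer, and put
$$\delta=N^{-1/10},\qquad t=\sqrt{\log N},\qquad G_i(x)=H_i(x_1,\dots,Nx_i,\dots,x_d),\quad i=1,2,3.$$
Property (a) is immediate. Call $v\in\mathbb Z^3$ *regular* if the following hold for $i=1,2,3$:

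- **(R1)** $G_i\ge-\frac32t$ on $B(v,2)$.
- **(R2)** On $B(v,2)$ we have $|\partial_iG_i|\le N\log N$, and $|\partial_jG_i|\le\log N$ for $j\in\{1,2,3\}\setminus\{i\}$.
- **(R3)** For every $a\in\delta\mathbb Z^3\cap B(v,1)$ there is $s\in[0,\delta]$ with $G_i(a+se_i)\ge t$.

In the coordinates of $H_i$, the cube $B(v,2)$ is covered by $CN$ unit cubes. By (F1), condition (R1) fails with probability at most $N^{1-9/8+o(1)}$, and (R2) fails with probability at most $CNe^{-c(\log N)^2}$.

For fixed $a$, the variables $G_i(a+je_i/N)$, $1\le j\le N^{9/10}$, are independent and standard normal. Each exceeds $t$ with probability $N^{-1/2+o(1)}$. So (R3) fails with probability at most $CN^{3/10}\exp(-N^{2/5+o(1)})$.

All three bounds tend to zero. Thus (b) holds for large $N$, with $\Lambda=9N\log N$. We also take $N$ so large that $t\ge8$, $\delta\le1/10$ and $4\delta\log N\le1$.

To prove (c), list in order the points of $\delta\mathbb Z^3$ on the polygonal line through $v_0,v_1,\dots$. For each such point $a$, use (R3) to choose $s_1,s_2,s_3\in[0,\delta]$ with $G_i(a+s_ie_i)\ge t$, and put $P(a)=a+(s_1,s_2,s_3)$. By (R2),
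$$x\in B(a,2\delta)\ \text{ and }\ x_i=P(a)_i\quad\Longrightarrow\quad G_i(x)\ge t-4\delta\log N\ge t-1.\tag{5.9}$$

For consecutive points $a,a'$, join $P(a)$ to $P(a')$ by changing one coordinate at a time. Every point $x$ of this connection lies in $B(a,2\delta)\cap B(a',2\delta)$, and hence in some $B(v_j,4/5)$. At least two of its coordinates each agree with the corresponding coordinate of $P(a)$ or of $P(a')$. By (5.9) and (R1),
$$g(x)\ge2(t-1)-\tfrac32t\ge2.$$
Concatenating these connections gives the required curve. $\qquad\square$

### 5.2. Proof of Lemma 5.2

Suppose that $w$ has been joined to $\gamma_i$ by a path in $O$ made of sites of the permitted kinds. This holds for $i=0$. If $\gamma_{i+1}\in O$, add it to the path.

Otherwise, let $S$ be the $*$-component of $\gamma_{i+1}$ in $O^c$, and let $j$ be the last index with $\gamma_j\in S$. Both $\gamma_i$ and $\gamma_{j+1}$ are adjacent to $S$. Both are joined to infinity outside $S$: the first through the infinite component of $w$, and the second along $\gamma$. By (F3), they are joined by a path of $*$-neighbors of $S$ outside $S$, and all such sites belong to $O$. Add this path and continue from $\gamma_{j+1}$.

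Since $\gamma$ tends to infinity, the procedure builds an infinite connected set of permitted sites containing $w$. This set contains an infinite self-avoiding path from $w$. $\qquad\square$
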